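\documentclass[10pt]{amsart}

\usepackage{enumerate,amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Intervals in the cone spectrum of a symmetric operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cone spectrum $\sigma_K(A)$ of a self-adjoint operator $A$ consists of the eigenvalues of the associated variational inequality on a closed convex cone $K$. It is known that this set can be uncountable, and we ask whether it can contain an interval. We show that the answer is governed by the fourth eigenvalue $\lambda_4$ of $A$. For every cone in a Hilbert space the part of $\sigma_K(A)$ below $\lambda_4$ has measure zero, whereas each number strictly between $\lambda_4$ and the top of the spectrum of $A$ is an interior point of $\sigma_K(A)$ for some $K$. We also determine all cone spectra of symmetric $n\times n$ matrices for $n=3$ and for $n\geq 5$. In the second case every non-empty compact set occurs. An operator of rank eight shows that intervals arise even for the cone of nonnegative functions in $L^2$. Finally, we prove that the critical angles of a cone in $\R^n$ can fill an interval if and only if $n\geq 5$.
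\end{abstract}

\maketitle

\section{Introduction}
Eigenvalue problems in which the eigenvector is confined to a convex cone describe, among other things, the buckling of beams and plates against one-sided supports. Their theory goes back at least to Miersemann \cite{Mi}, and was developed further by Ku\v{c}era \cite{Ku}, Quittner \cite{Qu} and others, see \cite{LS}. For matrices the same problem is known as the eigenvalue complementarity problem \cite{Se,ST}.

Let $A$ be a bounded self-adjoint operator on a real Hilbert space $H$, and let $K\neq\{0\}$ be a closed convex cone in $H$, with dual cone
\[
K^*=\{w\in H\colon \langle w,x\rangle\geq 0\mbox{ for all }x\in K\}.
\]
A vector $x\neq 0$ is a {\em $K$-eigenvector} of $A$ with eigenvalue $\lambda\in\R$ if
\begin{equation}\label{eq:1.1}
x\in K,\qquad Ax-\lambda x\in K^*,\qquad \langle Ax-\lambda x,x\rangle=0.
\end{equation}
The set of these eigenvalues is the {\em cone spectrum} $\sigma_K(A)$. We will compare it with the numbers
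\[
\lambda_k(A)=\inf_{\dim W=k}\ \max_{x\in W,\ \|x\|=1}\langle Ax,x\rangle
\mbox{\quad and\quad}
\lambda_{\max}(A)=\sup_{\|x\|=1}\langle Ax,x\rangle,
\]
where $W$ runs over linear subspaces of $H$, and $\lambda_k(A)=\infty$ if $\dim H<k$. For a matrix the $\lambda_k(A)$ are the ordinary eigenvalues in increasing order, repeated according to multiplicity. The last condition in (\ref{eq:1.1}) gives $\sigma_K(A)\subseteq[\lambda_1(A),\lambda_{\max}(A)]$.

The size of the cone spectrum depends strongly on the cone. It is finite for polyhedral cones in $\R^n$, while for a non-symmetric matrix on the Lorentz cone it may contain an interval, see \cite{ST}. Symmetry makes such a continuum much harder to obtain, because (\ref{eq:1.1}) then says that $x$ is a stationary point of the Rayleigh quotient on $K$, and the eigenvalue is constant along each smooth curve of $K$-eigenvectors. Nevertheless, Iusem and Seeger \cite{IS2} constructed a cone with uncountably many critical angles, and this yields a symmetric matrix with an uncountable cone spectrum.

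The problem that we consider is the one left by their example. Can the cone spectrum of a symmetric operator have positive measure, or even contain an interval, and if so, for which operators? To our knowledge neither an example nor a general obstruction was known. The question matters for the degree theory of variational inequalities \cite{LS,Qu}, in which the parameter has to lie outside $\sigma_K(A)$. Questions of the same type have been answered for other kinds of critical values: by Whitney \cite{Wh}, Bates \cite{Ba}, and Bates and Norton \cite{BN} for functions of limited smoothness, by Kuiper \cite{Kui} for double normals of convex bodies, and by Ferry \cite{Fe}, Fu \cite{Fu}, and Rataj and Zaj\'{\i}\v{c}ek \cite{RZ} for distance functions. From these works we take the idea of exploiting a H\"older estimate with exponent two on the critical set.

We will show that the relevant dimension for (\ref{eq:1.1}) is one less than the number of ordinary eigenvalues of $A$ below $\lambda$, whatever the cone and whatever the dimension of $H$. This leads to a complete answer: $\lambda$ is an interior point of $\sigma_K(A)$ for some cone $K$ if and only if
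\[
\lambda_4(A)<\lambda<\lambda_{\max}(A),
\]
and below $\lambda_4(A)$ the cone spectrum always has measure zero. We then prove that for $n\geq 5$ each non-empty compact subset of $\R$ is the cone spectrum of a symmetric $n\times n$ matrix, and we characterize the sets that occur for $n=3$. For $n=4$ we obtain the optimal bound in terms of Hausdorff measure, but not a full description. The cones in these results are built for the purpose, so we also give an example with an interval in which $K$ is the cone of nonnegative functions in $L^2$. In the last section we return to critical angles, and show that they too can fill an interval precisely from dimension five onwards.

\section{Condition $\mathsf{H}_m$}
Let $m\geq 1$ be an integer. We say that a compact set $E\subseteq\R$ satisfies {\em condition $\mathsf{H}_m$} if there are a compact set $D\subseteq\R^m$, a constant $C>0$, and a map $\phi$ from $D$ onto $E$ such that
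\begin{equation}\label{eq:2.1}
|\phi(s)-\phi(t)|\leq C\|s-t\|^2\mbox{\quad for all }s,t\in D.
\end{equation}
Finite sets satisfy the condition. It is also preserved under finite unions, since the domains can be translated so as to be disjoint. The facts in this section belong to the classical theory around Sard's theorem \cite{Ba,BN,Fe,Wh}, and we prove them in the form in which they will be used.

\begin{lemma}\label{lem:2.1}
If $E$ satisfies condition $\mathsf{H}_m$, then the $m/2$-dimensional Hausdorff measure of $E$ is zero.
\end{lemma}
\begin{proof}
Fix an integer $N\geq 2$. For $0<\delta\leq 1$ consider the closed cubes of the grid $\delta\mathbb{Z}^m$ that meet $D$. There are at most $V\delta^{-m}$ of them, where $V$ depends only on $D$. Divide each cube into $N^m$ equal closed subcubes, and call it {\em full} if all of these meet $D$.

If $Q$ is full, any two points of $D\cap Q$ are joined by a chain in $D$ with at most $N$ steps, each of length at most $2\sqrt{m}\,\delta/N$. Hence $\diam\phi(D\cap Q)\leq 4Cm\delta^2/N$. For the other cubes $\diam\phi(D\cap Q)\leq Cm\delta^2$. Each of them has a subcube inside the set
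\[
\{s\in\R^m\colon 0<\mathrm{dist}(s,D)\leq\sqrt{m}\,\delta\},
\]
whose measure $v(\delta)$ tends to $0$ with $\delta$, as $D$ is compact. So at most $v(\delta)N^m\delta^{-m}$ cubes are not full, and
\[
\sum_Q\big(\diam\phi(D\cap Q)\big)^{m/2}\leq V(4Cm/N)^{m/2}+v(\delta)N^m(Cm)^{m/2}.
\]
Now let $\delta\to 0$, and subsequently let $N\to\infty$.
\end{proof}

More can be said if $m=1$. A {\em gap} of a compact set $E\subseteq\R$ is a bounded component of $\R\setminus E$. We write
\[
S(E)=\sum_I |I|^{1/2},
\]
where $I$ runs over the gaps of $E$ and $|I|$ is the length of $I$.

\begin{lemma}\label{lem:2.2}
If $E$ satisfies condition $\mathsf{H}_1$, then $S(E)<\infty$.
\end{lemma}
\begin{proof}
Adding a point $e$ to a non-empty finite set $E'$ increases $S(E')$ by at most $\mathrm{dist}(e,E')^{1/2}$, because $\sqrt{a}+\sqrt{b}-\sqrt{a+b}\leq\min\{\sqrt{a},\sqrt{b}\}$. Thus, for $s_1<\ldots<s_N$ in $D$,
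\[
S(\{\phi(s_1),\ldots,\phi(s_N)\})\leq\sum_{i=1}^{N-1}|\phi(s_{i+1})-\phi(s_i)|^{1/2}\leq\sqrt{C}\,\diam D.
\]
Any finitely many gaps of $E$ are also gaps of the set of their endpoints, so the same bound holds for $S(E)$.
\end{proof}

We denote by $C^{p-1,1}$ the class of $C^{p-1}$ functions whose derivatives of order $p-1$ are Lipschitz. The next lemma produces such functions with prescribed critical values. In it $\omega$ runs over the finite words in the alphabet $\{-1,1\}^m$, and $|\omega|$ is the length of $\omega$.

\begin{lemma}\label{lem:2.3}
Let $p\geq 2$ be an integer, $0<r<1/2$, and $C>0$. Suppose that $E_\omega\subseteq\R$ are non-empty compact sets such that
\[
E_\omega=\bigcup_{a\in\{-1,1\}^m}E_{\omega a}\mbox{\quad and\quad}\diam E_\omega\leq Cr^{p|\omega|}\mbox{\quad for all }\omega.
\]
Then $E=E_\emptyset$ is the set of critical values of a function $F\in C^{p-1,1}(\R^m)$ which is constant outside $[-1,1]^m$. The constant can be any point of $E$. If $m>p$, such a function exists for every non-empty compact set $E$.
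\end{lemma}
\begin{proof}
Take a smooth function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-2r,2r]$, vanishes outside $(-1,1)$, and has $\chi'(t)\neq 0$ for $2r<|t|<1$. Put $\psi(z)=\chi(z_1)\cdots\chi(z_m)$. Define $c_\emptyset=0$ and $c_{\omega a}=c_\omega+r^{|\omega|+1}a$, and let
\[
U_\omega=c_\omega+r^{|\omega|}(-1,1)^m,\quad V_\omega=c_\omega+r^{|\omega|}[-2r,2r]^m,\quad
\psi_\omega(z)=\psi\big(r^{-|\omega|}(z-c_\omega)\big).
\]
The cubes $U_{\omega a}$ are disjoint subsets of $V_\omega$, so the shells $U_\omega\setminus V_\omega$ are pairwise disjoint. The function $\psi_\omega$ is $1$ on $V_\omega$ and $0$ outside $U_\omega$. Its gradient has no zero in the shell, and all its derivatives of positive order vanish outside the shell.

Select $e_\omega\in E_\omega$, write $\omega'$ for $\omega$ with its last letter removed, and set
\[
F=e_\emptyset+\sum_{\omega\neq\emptyset}(e_\omega-e_{\omega'})\psi_\omega.
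\]
The derivatives of order $i\leq p$ of the sum of the terms with $|\omega|=j$ are $O(r^{(p-i)j})$. The series therefore converges in $C^{p-1}$, and, as the shells are disjoint, the derivatives of order $p$ of its partial sums are uniformly bounded. Thus $F\in C^{p-1,1}$, and $z$ is a critical point exactly when it lies in none of the shells with $\omega\neq\emptyset$.

At such a point each $\psi_\omega(z)$ in the series is $0$ or $1$, and the words with $\psi_\omega(z)=1$ are the initial segments of one finite or infinite word. The series telescopes, so $F(z)$ is one of the $e_\omega$ or a limit of them, and $F(z)\in E$. Conversely, given $e\in E$ there is an infinite word such that $e\in E_\omega$ for each of its initial segments $\omega$. The common point of the corresponding cubes $V_\omega$ is critical, and $F$ takes the value $e$ there.

If $m>p$, take $r=2^{-m/p}$. A non-empty compact set of diameter $d$ is a union of $2^m$ non-empty compact sets, not necessarily distinct, of diameter at most $2^{-m}d=r^pd$. Repeated subdivision gives the sets $E_\omega$.
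\end{proof}

If $F\in C^{1,1}(\R^m)$ is constant outside a compact set, then its restriction to the critical points in a large closed ball satisfies (\ref{eq:2.1}). Consequently every compact interval satisfies condition $\mathsf{H}_3$. For $m=1,2$ we can apply Lemma \ref{lem:2.3} with $p=2$ to a self-similar Cantor set with $2^m$ disjoint pieces and ratio $r^2$. Its Hausdorff dimension is
\begin{equation}\label{eq:2.2}
\frac{m\log 2}{2\log(1/r)},
\end{equation}
which tends to $m/2$ as $r\to 1/2$. So in these two cases the exponent in Lemma \ref{lem:2.1} cannot be lowered.

\section{The fourth eigenvalue}
From here on $A$ is a bounded self-adjoint operator on $H$, and a {\em cone} is a closed convex cone different from $\{0\}$. A cone $K$ is {\em proper} if it has non-empty interior and $K\cap(-K)=\{0\}$. Note that if $\gamma<\lambda_{k+1}(A)$, then the spectral projection of $A$ for $(-\infty,\gamma]$ has rank at most $k$. In particular, the ordinary spectrum of $A$ has at most $k$ points below $\lambda_{k+1}(A)$.

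We begin by comparing two $K$-eigenvectors. The first inequality below is the counterpart of Ferry's estimate \cite{Fe} for distance functions. The other two restrict the directions in which the set of $K$-eigenvectors can extend.

\begin{lemma}\label{lem:3.1}
Let $x$ and $y$ be unit $K$-eigenvectors of $A$ with eigenvalues $\lambda$ and $\mu$. If $v=y-x$ and $L=2\|A\|$, then
\begin{enumerate}[(i)]
\item $|\lambda-\mu|\leq L\|v\|^2$,
\item $\langle Av,v\rangle\leq\frac{1}{2}(\lambda+\mu)\|v\|^2$, and
\item $0\leq\langle Ax-\lambda x,v\rangle\leq L\|v\|^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (\ref{eq:1.1}) the numbers $a=\langle Ax-\lambda x,y\rangle$ and $b=\langle Ay-\mu y,x\rangle$ are nonnegative, and
\[
\langle Av,v\rangle-\lambda\|v\|^2=\mu-\lambda-2a,\qquad
\langle Av,v\rangle-\mu\|v\|^2=\lambda-\mu-2b.
\]
Both left-hand sides are at least $-L\|v\|^2$, which gives (i). Adding the two identities we get
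\[
\langle Av,v\rangle-\tfrac{1}{2}(\lambda+\mu)\|v\|^2=-(a+b).
\]
This proves (ii), and shows that $a+b\leq L\|v\|^2$. As $a=\langle Ax-\lambda x,v\rangle$, we also have (iii).
\end{proof}

\begin{theorem}\label{thm:3.2}
Let $k\geq 2$, and let $J\subseteq(-\infty,\lambda_{k+1}(A))$ be a compact interval that does not meet the ordinary spectrum of $A$. Then for each cone $K$ in $H$ the set $\sigma_K(A)\cap J$ is compact and satisfies condition $\mathsf{H}_{k-1}$.
\end{theorem}
\begin{proof}
Let $M$ be the set of unit $K$-eigenvectors with eigenvalue in $J$. It is closed, and the eigenvalue of $x\in M$ is $\lambda(x)=\langle Ax,x\rangle$. Choose $\gamma$ with $\max J<\gamma<\lambda_{k+1}(A)$, and let $P$ be the spectral projection for $(-\infty,\gamma]$. For each $v\in H$,
\[
\langle Av,v\rangle\geq\gamma\|v\|^2-(|\gamma|+\|A\|)\|Pv\|^2.
\]
Together with Lemma \ref{lem:3.1}(ii) this yields
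\[
(\gamma-\max J)\|y-x\|^2\leq(|\gamma|+\|A\|)\|P(y-x)\|^2\mbox{\quad for all }x,y\in M.
\]
Since $P$ has finite rank, $M$ is totally bounded, and hence compact.

Fix $x_0\in M$ and put $B=A-\lambda(x_0)I$. As $B$ is invertible, $H$ is the direct sum of the negative and positive spectral subspaces $H_-$ and $H_+$ of $B$, with $\dim H_-\leq k$. Furthermore, $[u,v]=\langle|B|u,v\rangle$ is an equivalent inner product on $H$, for which $H_-$ and $H_+$ are orthogonal. Write $x_0=x_-+x_+$ with $x_\pm\in H_\pm$. From $\langle Bx_0,x_0\rangle=0$ we find that
\[
c:=[x_-,x_-]=[x_+,x_+]>0.
\]
Let $N_\pm=\{v\in H_\pm\colon [v,x_\pm]=0\}$, so that $\dim N_-\leq k-1$. Each $v\in H$ has a unique decomposition
\[
v=\alpha(v)x_-+\beta(v)x_++\Pi_-v+\Pi_+v\mbox{\quad with }\Pi_\pm v\in N_\pm,
\]
where $\alpha$, $\beta$ and $\Pi_\pm$ are bounded linear maps. In this notation
\begin{align}
\langle Bx_0,v\rangle&=c\,(\beta(v)-\alpha(v)),\label{eq:3.1}\\
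\langle Bv,v\rangle&=c\,(\beta(v)^2-\alpha(v)^2)+[\Pi_+v,\Pi_+v]-[\Pi_-v,\Pi_-v].\label{eq:3.2}
\end{align}

We claim that there are a closed ball $U$ centered at $x_0$ and a constant $C$ such that
\begin{equation}\label{eq:3.3}
\|y-x\|\leq C\|\Pi_-(y-x)\|\mbox{\quad for all }x,y\in M\cap U.
\end{equation}
If not, there are $x_j\neq y_j$ in $M$, both converging to $x_0$, for which the unit vectors $v_j=(y_j-x_j)/\|y_j-x_j\|$ satisfy $\Pi_-v_j\to 0$. The identity $\langle x_j+y_j,v_j\rangle=0$ and parts (iii) and (ii) of Lemma \ref{lem:3.1} give, respectively,
\[
\langle x_0,v_j\rangle\to 0,\qquad\langle Bx_0,v_j\rangle\to 0,\qquad\limsup_{j\to\infty}\,\langle Bv_j,v_j\rangle\leq 0.
\]
By (\ref{eq:3.1}) we have $\beta(v_j)-\alpha(v_j)\to 0$, and (\ref{eq:3.2}) then forces $\Pi_+v_j\to 0$. Therefore $v_j-\alpha(v_j)x_0\to 0$. Taking the inner product with $x_0$ shows that $\alpha(v_j)\to 0$. So $v_j\to 0$, which is absurd, and the claim is proved.

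By (\ref{eq:3.3}) and Lemma \ref{lem:3.1}(i), the formula $\phi(\Pi_-x)=\lambda(x)$ defines a map on the compact set $\Pi_-(M\cap U)\subseteq N_-$ that satisfies (\ref{eq:2.1}). Hence $\lambda(M\cap U)$ satisfies condition $\mathsf{H}_{k-1}$. Finitely many such balls cover $M$, which completes the proof.
\end{proof}

Up to finitely many points, $(-\infty,\lambda_{k+1}(A))$ is a countable union of intervals $J$ as in Theorem \ref{thm:3.2}. Taking $k=3$ and $k=2$ and using Lemma \ref{lem:2.1}, we obtain a Sard theorem that requires no regularity of the cone.

\begin{corollary}\label{cor:3.3}
For each cone $K$ in $H$, the set $\sigma_K(A)\cap(-\infty,\lambda_4(A))$ has Lebesgue measure zero, and the set $\sigma_K(A)\cap(-\infty,\lambda_3(A))$ has $1/2$-dimensional Hausdorff measure zero.
\end{corollary}

We now show that at small scales condition $\mathsf{H}_{k-1}$ is the only restriction, and that this holds for every operator.

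\begin{theorem}\label{thm:3.4}
Let $k\geq 2$ and $\lambda_k(A)<\lambda_*<\lambda_{\max}(A)$. If $E$ satisfies condition $\mathsf{H}_{k-1}$, then for each sufficiently small $\epsilon>0$ there is a proper cone $K$ in $H$ with
\[
\lambda_*+\epsilon E\subseteq\sigma_K(A).
\]
\end{theorem}
\begin{proof}
The spectral subspace of $A$ for $(-\infty,\lambda_*)$ has dimension at least $k$, and the one for $(\lambda_*,\infty)$ is not trivial. Diagonalizing the quadratic form of $A$ on a $k$-dimensional subspace of the first, and taking a unit vector $e_0$ in the second, we get orthonormal vectors $e_0,e_1,\ldots,e_k$ such that
\[
\langle Ae_i,e_j\rangle=\alpha_i\delta_{ij}\mbox{\quad and\quad}\alpha_1,\ldots,\alpha_k<\lambda_*<\alpha_0.
\]
Let $J$ be a compact interval which has $\lambda_*$ in its interior and contains none of the $\alpha_i$. For $\lambda\in J$ and a unit vector $u\in\R^k$ define
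\[
x(\lambda,u)=\frac{e_0}{\sqrt{\alpha_0-\lambda}}+\sum_{i=1}^k\frac{u_ie_i}{\sqrt{\lambda-\alpha_i}}.
\]
Then
\begin{equation}\label{eq:3.4}
\big\langle(A-\lambda I)x(\lambda,u),x(\mu,u')\big\rangle
=\sqrt{\frac{\alpha_0-\lambda}{\alpha_0-\mu}}-\sum_{i=1}^ku_iu_i'\sqrt{\frac{\lambda-\alpha_i}{\mu-\alpha_i}}.
\end{equation}
This expression vanishes if $(\mu,u')=(\lambda,u)$. For $\lambda,\mu\in J$ each square root differs from $1$ by at most $C_1|\lambda-\mu|$, where $C_1$ is a constant. As $\sum_i|u_iu_i'|\leq 1$, it follows that (\ref{eq:3.4}) is at least
\begin{equation}\label{eq:3.5}
\tfrac{1}{2}\|u-u'\|^2-2C_1|\lambda-\mu|.
\end{equation}

Let $\phi\colon D\to E$ be as in (\ref{eq:2.1}). After rescaling we may assume that $\|s\|\leq 1/2$ for all $s\in D\subseteq\R^{k-1}$. The unit vectors
\begin{equation}\label{eq:3.6}
u_s=\big(s,\sqrt{1-\|s\|^2}\,\big)
\end{equation}
satisfy $\|u_s-u_t\|\geq\|s-t\|$. Take $\epsilon>0$ so small that $\lambda_*+\epsilon E\subseteq J$ and $4CC_1\epsilon\leq 1$, and put
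\[
\mu_s=\lambda_*+\epsilon\phi(s),\qquad x_s=x(\mu_s,u_s),\qquad w_s=Ax_s-\mu_sx_s.
\]
By (\ref{eq:3.4}) and (\ref{eq:3.5}) we have $\langle w_s,x_s\rangle=0$ and $\langle w_s,x_t\rangle\geq 0$ for all $s,t\in D$.

The vectors $x_s$ and $w_s$ are bounded, and their inner products with $e_0$, namely $(\alpha_0-\mu_s)^{-1/2}$ and $(\alpha_0-\mu_s)^{1/2}$, are bounded away from zero. Thus, if $0<\eta<1$ is small enough, the cone
\begin{equation}\label{eq:3.7}
K=\{x\in H\colon\langle e_0,x\rangle\geq\eta\|x\|\mbox{ and }\langle w_s,x\rangle\geq 0\mbox{ for all }s\in D\}
\end{equation}
contains every $x_s$, and has $e_0$ as an interior point. It is proper and $w_s\in K^*$, so $x_s$ is a $K$-eigenvector with eigenvalue $\mu_s$.
\end{proof}

We can now answer the question from the introduction.

\begin{theorem}\label{thm:3.5}
A real number $\lambda$ is an interior point of $\sigma_K(A)$ for some cone $K$ in $H$ if and only if $\lambda_4(A)<\lambda<\lambda_{\max}(A)$. In that case $K$ can be taken to be proper. If $\lambda_4(A)\geq\lambda_{\max}(A)$, then $\sigma_K(A)$ has measure zero for every cone $K$.
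\end{theorem}
\begin{proof}
The necessity and the last assertion follow from Corollary \ref{cor:3.3}, since no point of $\sigma_K(A)$ exceeds $\lambda_{\max}(A)$. For the sufficiency apply Theorem \ref{thm:3.4} with $k=4$ and $E=[-1,1]$.
\end{proof}

The Cantor sets in (\ref{eq:2.2}) show in the same way that the two exponents in Corollary \ref{cor:3.3} are optimal.

To illustrate these results, let $\Omega\subseteq\R^d$ be a bounded domain with Dirichlet eigenvalues $\nu_1\leq\nu_2\leq\ldots$, and let $K$ be a cone in $H^1_0(\Omega)$. Consider the numbers $\nu>0$ for which there is a non-zero $u\in K$ with
\[
\int_\Omega\nabla u\cdot\nabla(v-u)\geq\nu\int_\Omega u(v-u)\mbox{\quad for all }v\in K.
\]
This is (\ref{eq:1.1}) for the Dirichlet inner product, with $\langle Au,v\rangle=-\int_\Omega uv$ and $\lambda=-1/\nu$. So, whatever the constraint, almost no $\nu<\nu_4$ is an eigenvalue. On the other hand, for each $\nu>\nu_4$ there is a cone for which all numbers close to $\nu$ are eigenvalues.

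\section{The cone spectra of symmetric matrices}
In $\R^n$ the cone spectrum is compact. It is also non-empty, since a minimizer of the Rayleigh quotient on $K\setminus\{0\}$ satisfies (\ref{eq:1.1}). By Theorem \ref{thm:3.5} it can contain an interval if and only if $n\geq 5$. To prescribe it exactly we need a different construction, as the cone (\ref{eq:3.7}) may carry eigenvectors other than the intended ones.

\begin{lemma}\label{lem:4.1}
If $n\geq 3$ and $F\in C^{1,1}(\R^{n-2})$ is constant outside a compact set, then there are a symmetric $n\times n$ matrix $A$ and a proper cone $K\subseteq\R^n$ such that $\sigma_K(A)$ is the set of critical values of $F$.
\end{lemma}
\begin{proof}
By rescaling the variable we may assume that $F(z)$ is constant for $\|z\|\geq 1/4$. Put $G=1/2+\epsilon F$ and $R=1/G-1$, where $\epsilon>0$ is so small that $G>0$, $|R-1|\leq 1/4$, and $\nabla R$ has Lipschitz constant at most $1$. The function
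\[
h(z,t)=\|z\|^2+t^2-R(z)
\]
is convex and continuously differentiable on $\R^{n-2}\times\R$. So
\[
Y=\{(z,t)\colon h(z,t)\leq 0\mbox{ and }t\geq 1/2\}
\]
is compact and convex, and both inequalities are strict at $(0,3/4)$. Let $K$ be the proper cone generated by $Y\times\{1\}$, and let $P$ be the orthogonal projection of $\R^n$ onto the last coordinate axis.

For $y=(z,t)\in Y$ and $x=(y,1)$, the equation $\langle Px-\lambda x,x\rangle=0$ means that $\lambda=1/(1+\|y\|^2)$. For this $\lambda$,
\[
\langle Px-\lambda x,(y',1)\rangle=\lambda\langle y,y-y'\rangle\mbox{\quad for all }y'\in Y.
\]
Thus $x$ is a $K$-eigenvector of $P$ exactly when $y$ is an outer normal of $Y$ at the point $y$. By the Karush--Kuhn--Tucker theorem this holds if and only if there are $\alpha,\beta\geq 0$ with $\alpha h(y)=0$, $\beta(t-1/2)=0$, and $y=\alpha\nabla h(y)-\beta(0,1)$. The last equation reads
\begin{equation}\label{eq:4.1}
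(2\alpha-1)z=\alpha\nabla R(z)\mbox{\quad and\quad}(2\alpha-1)t=\beta.
\end{equation}
It implies that $\alpha\geq 1/2$, and hence $h(y)=0$. If $\beta>0$, then $t=1/2$ and $\|z\|^2=R(z)-1/4\geq 1/2$, so that $\nabla R(z)=0$. The first equation in (\ref{eq:4.1}) would then give $\alpha=1/2$, contradicting the second. We conclude that $\beta=0$, $\alpha=1/2$ and $\nabla R(z)=0$. So $\lambda=1/(1+R(z))=G(z)$ is a critical value of $G$.

Conversely, each critical value of $G$ is attained at a critical point $z$ with $\|z\|\leq 1/4$. For $t=(R(z)-\|z\|^2)^{1/2}>1/2$ the conditions above hold with $\alpha=1/2$ and $\beta=0$. Therefore $\sigma_K(P)$ is the set of critical values of $G$, and we can take $A=\epsilon^{-1}(P-\frac{1}{2}I)$.
\end{proof}

\begin{theorem}\label{thm:4.2}
If $n\geq 5$, then every non-empty compact set $E\subseteq\R$ equals $\sigma_K(A)$ for some symmetric $n\times n$ matrix $A$ and some proper cone $K\subseteq\R^n$.
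\end{theorem}
\begin{proof}
Combine Lemma \ref{lem:4.1} with Lemma \ref{lem:2.3} for $p=2$ and $m=n-2>2$.
\end{proof}

For $n=4$ the cone spectrum has measure zero, but by (\ref{eq:2.2}) and Lemma \ref{lem:4.1} it can be a Cantor set of Hausdorff dimension arbitrarily close to $1$. For $n=3$ the answer involves the gap sum, as it does for the critical values studied in \cite{BN,RZ}.

\begin{theorem}\label{thm:4.3}
A non-empty compact set $E\subseteq\R$ equals $\sigma_K(A)$ for some symmetric $3\times 3$ matrix $A$ and some cone $K\subseteq\R^3$ if and only if $E$ has measure zero and $S(E)<\infty$. In that case $K$ can be taken to be proper.
\end{theorem}
\begin{proof}
Suppose that $E=\sigma_K(A)$. A $K$-eigenvector in the interior of $K$ is an ordinary eigenvector, and these account for at most three points of $E$. Any other $K$-eigenvector has a positive multiple on a facet $Q$ of the cube $[-1,1]^3$, and this multiple lies on the boundary of $K\cap Q$ in the plane of $Q$. The boundary of a compact convex planar set is a Lipschitz image of a compact interval, and radial projection from $Q$ to the unit sphere is Lipschitz. So the remaining unit $K$-eigenvectors lie on at most six Lipschitz curves. On each curve the parameters of the $K$-eigenvectors form a compact set, on which the eigenvalue satisfies (\ref{eq:2.1}) by Lemma \ref{lem:3.1}(i). Thus $E$ satisfies condition $\mathsf{H}_1$, and the necessity follows from Lemmas \ref{lem:2.1} and \ref{lem:2.2}.

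For the converse, put $\ell_I=|I|^{1/2}$ for each gap $I$ of $E$, and let $s_I$ be the sum of $\ell_{I'}$ over the gaps $I'$ to the left of $I$. The intervals $(s_I,s_I+\ell_I)$ are disjoint subsets of $[0,S(E)]$. Let $\tau$ be a smooth function which is $0$ on $(-\infty,0]$, is $1$ on $[1,\infty)$, and has a positive derivative on $(0,1)$. Define
\[
F_0(s)=\min E+\sum_I\ell_I^2\,\tau\Big(\frac{s-s_I}{\ell_I}\Big).
\]
The series converges in $C^1$, and the second derivatives of its partial sums are uniformly bounded. Hence $F_0\in C^{1,1}(\R)$, and its critical points are the points outside all the intervals $(s_I,s_I+\ell_I)$.

Let $s$ be a critical point, and consider the gaps with $s_I+\ell_I\leq s$. Let $e\in E$ be the supremum of their right endpoints, with $e=\min E$ if there are none. These gaps are precisely the ones to the left of $e$. As $E$ has measure zero, their total length is $e-\min E$, so $F_0(s)=e$. Each $e\in E$ arises in this way, by taking for $s$ the sum of $\ell_I$ over the gaps to the left of $e$. Since $F_0'(0)=0$, we can apply Lemma \ref{lem:4.1} to $F(z)=F_0(|z|)$.
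\end{proof}

\section{An example}
On the cone of nonnegative vectors in $\R^n$ every matrix has a finite cone spectrum. One might expect that an operator of finite rank on the cone of nonnegative functions has at least a small one. We will see that this is not so. Let $H=L^2(S^7)$, where $S^7$ is the unit sphere in $\R^8$ with its normalized surface measure $du$, and let $K=K^*$ be the cone of nonnegative functions in $H$. We construct a negative semi-definite operator $A$ of rank $8$ for which $\sigma_K(A)$ contains an interval.

By Lemma \ref{lem:2.3}, with $m=7$ and $p=6$, there is a compactly supported function $F_0\in C^{5,1}(\R^7)$ whose set of critical values is $[0,1]$. We may assume that its support lies in the ball of radius $1/2$ about $0$. Put $F(u)=F_0(u_1,\ldots,u_7)$ on the hemisphere $u_8\geq 0$, and extend $F$ to an odd function on $S^7$. Then $F\in C^{5,1}(S^7)$, and each number in $[0,1]$ is a critical value of $F$. As $F$ is odd and belongs to the Sobolev space $H^6(S^7)$, its expansion in spherical harmonics has the form
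\begin{equation}\label{eq:5.1}
F=\sum_{l\text{ odd}}F_l\mbox{\quad with\quad}\sum_{l\text{ odd}}l^{12}\|F_l\|^2<\infty.
\end{equation}

Write $t_+=\max\{t,0\}$ and $t_-=t_+-t$. Our first step is to find $g\in H$ such that
\begin{equation}\label{eq:5.2}
\int_{S^7}\langle u,y\rangle_+^2\,g(u)\,du=F(y)\mbox{\quad for all }y\in S^7.
\end{equation}
We use two classical formulas, for which we refer to \cite[Chapter 3]{Gr}. By the Funk--Hecke theorem the integral operator in (\ref{eq:5.2}) multiplies the spherical harmonics of degree $l$ by
\[
m_l=c_0\int_0^1t^2P_l(t)(1-t^2)^{5/2}\,dt,
\]
where $c_0>0$ does not depend on $l$, and $P_l$ is the Legendre polynomial of dimension $8$ and degree $l$. Rodrigues' formula states that
\[
P_l(t)(1-t^2)^{5/2}=\frac{(-1)^l\,\Gamma(7/2)}{2^l\,\Gamma(l+7/2)}\,h_l^{(l)}(t),\mbox{\quad where }h_l(t)=(1-t^2)^{l+5/2}.
\]
Clearly $m_1>0$. For $l=2j+3$ with $j\geq 0$, integration by parts gives
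\[
\int_0^1t^2h_l^{(l)}(t)\,dt=-2h_l^{(2j)}(0)=\frac{2(-1)^{j+1}(2j)!\,\Gamma(l+7/2)}{j!\,\Gamma(j+13/2)}.
\]
Since $(2j)!/(4^jj!)=\Gamma(j+1/2)/\sqrt{\pi}$, there are constants $c_1,c_2>0$ such that
\[
|m_l|=c_1\frac{\Gamma(j+1/2)}{\Gamma(j+13/2)}\geq c_2\,l^{-6}.
\]
By (\ref{eq:5.1}) the series $g=\sum_{l\text{ odd}}F_l/m_l$ converges in $H$. Its sum satisfies (\ref{eq:5.2}) almost everywhere, and hence everywhere, as both sides are continuous.

Next we replace $g$ by a positive weight. Let $\mathcal{G}$ be the group of signed permutations of the coordinates of $\R^8$, and set
\[
q_0=1+\sum_{\gamma\in\mathcal{G}}|g\circ\gamma|\mbox{\quad and\quad}q=q_0+g.
\]
Then $q$ is integrable and $q\geq 1$. As $q_0$ is $\mathcal{G}$-invariant, and in particular even, there is $c>0$ with
\[
\int_{S^7}\langle u,y\rangle_+^2\,q_0(u)\,du=\frac{1}{2}\int_{S^7}\langle u,y\rangle^2q_0(u)\,du=c\|y\|^2\mbox{\quad for all }y\in\R^8.
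\]
Therefore the function
\[
\Phi(y)=\int_{S^7}\langle u,y\rangle_+^2\,q(u)\,du,
\]
which is $C^1$ and positively homogeneous of degree two on $\R^8$, coincides with $c+F$ on $S^7$.

Define $T\colon H\to\R^8$ by
\[
Tx=\int_{S^7}x(u)\sqrt{q(u)}\,u\,du,
\]
so that $(T^*y)(u)=\sqrt{q(u)}\,\langle u,y\rangle$, and let $A=-T^*T$. This operator is self-adjoint, negative semi-definite, and of rank $8$. Given $\rho\in[c,c+1]$, choose a critical point $y\in S^7$ of $F$ with $\Phi(y)=\rho$. By Euler's identity $\nabla\Phi(y)=2\rho y$. The function $x(u)=\sqrt{q(u)}\,\langle u,y\rangle_+$ is a non-zero element of $K$, and $Tx=\frac{1}{2}\nabla\Phi(y)=\rho y$. Consequently
\[
(Ax+\rho x)(u)=\rho\sqrt{q(u)}\,\langle u,y\rangle_-,
\]
which is nonnegative and orthogonal to $x$. We conclude that
\[
[-c-1,-c]\subseteq\sigma_K(A).
\]

A negative semi-definite operator of rank at most $3$ on $H$ has $\lambda_4(A)=\lambda_{\max}(A)=0$, so by Theorem \ref{thm:3.5} its cone spectrum has measure zero. We do not know what happens for the ranks in between.

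\begin{problem}
What is the least rank of a negative semi-definite operator on $L^2$ whose spectrum relative to the cone of nonnegative functions contains an interval?
\end{problem}

\section{Critical angles}
Following Iusem and Seeger \cite{IS1}, we call $\theta\in(0,\pi)$ a {\em critical angle} of a cone $K\subseteq\R^n$ if there are unit vectors $x,y\in K$ such that
\[
\langle x,y\rangle=\cos\theta,\qquad y-(\cos\theta)x\in K^*,\qquad x-(\cos\theta)y\in K^*.
\]
In that case $(x,y)$ is called a {\em critical pair}. It is a $(K\times K)$-eigenvector, with eigenvalue $\cos\theta$, of the symmetric map $(x,y)\mapsto(y,x)$. The example in \cite{IS2} has uncountably many critical angles. The methods above decide when there is an interval of them, and the threshold is the spherical counterpart of the one found by Kuiper \cite{Kui} for the lengths of double normals.

\begin{theorem}\label{thm:6.1}
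If $n\leq 4$, then the critical angles of each cone in $\R^n$ form a set of measure zero. If $n\geq 5$, then for each $\theta_0\in(0,\pi)$ there is a proper cone in $\R^n$ for which all angles close to $\theta_0$ are critical.
\end{theorem}
\begin{proof}
For the first assertion we may assume that $n=4$, since embedding the cone in a larger space does not change its critical pairs. Fix a critical pair $(x_0,y_0)$ with angle $\theta_0$, and let $\Pi$ be the orthogonal projection onto the plane $\{x_0,y_0\}^\perp$. We claim that $(x,y)\mapsto\Pi(x-y)$ is bi-Lipschitz on the critical pairs near $(x_0,y_0)$.

Otherwise there are critical pairs $(x_j,y_j)\neq(x_j',y_j')$, both converging to $(x_0,y_0)$, whose normalized differences converge to a unit vector $(\xi,\zeta)$ with $\Pi\xi=\Pi\zeta$. As all the vectors have length one, $\xi\perp x_0$ and $\zeta\perp y_0$. Let $\theta_j$ be the angle of $(x_j,y_j)$. The numbers
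\[
\langle y_j-(\cos\theta_j)x_j,\,x_j'-x_j\rangle\mbox{\quad and\quad}\langle x_j-(\cos\theta_j)y_j,\,y_j'-y_j\rangle
\]
are both nonnegative, and by Lemma \ref{lem:3.1}(iii) their sum is $O(\|x_j'-x_j\|^2+\|y_j'-y_j\|^2)$. In the limit this gives $\xi\perp y_0$ and $\zeta\perp x_0$. Hence $\xi=\Pi\xi=\Pi\zeta=\zeta$. Lemma \ref{lem:3.1}(ii) now yields $1=2\langle\xi,\zeta\rangle\leq\cos\theta_0$, a contradiction.

The critical pairs with angle in a given compact subinterval of $(0,\pi)$ form a compact set. By the claim and Lemma \ref{lem:3.1}(i), the set of the cosines of their angles satisfies condition $\mathsf{H}_2$. So the first assertion follows from Lemma \ref{lem:2.1}.

Now let $n\geq 5$. Take a map $\phi$ onto $[-1,1]$ as in (\ref{eq:2.1}), with $D\subseteq\{s\in\R^{n-2}\colon\|s\|\leq 1/2\}$, and define unit vectors $u_s\in\R^{n-1}$ by (\ref{eq:3.6}). Note that $\langle u_s,u_t\rangle>0$. Put $\alpha_s=\theta_0/2+\epsilon\phi(s)$ and
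\[
x_s^\pm=(\pm\sin\alpha_s\,u_s,\ \cos\alpha_s),\qquad w_s^\pm=(\mp\cos\alpha_s\,u_s,\ \sin\alpha_s).
\]
If $\epsilon>0$ is small enough, then the $\alpha_s$ lie in a compact subinterval of $(0,\pi/2)$, and by (\ref{eq:2.1})
\[
\langle w_s^\pm,x_t^\mp\rangle\geq\langle w_s^\pm,x_t^\pm\rangle
=\sin(\alpha_s-\alpha_t)+\tfrac{1}{2}\cos\alpha_s\sin\alpha_t\,\|u_s-u_t\|^2\geq 0
\]
for all $s,t\in D$. The last coordinates of the unit vectors $x_s^\pm$ and $w_s^\pm$ are positive and bounded away from zero. So the construction (\ref{eq:3.7}), with $e_0$ the last standard basis vector, gives a proper cone $K$ with $x_s^\pm\in K$ and $w_s^\pm\in K^*$. Finally,
\[
\langle x_s^+,x_s^-\rangle=\cos 2\alpha_s\mbox{\quad and\quad}x_s^\mp-(\cos 2\alpha_s)x_s^\pm=(\sin 2\alpha_s)w_s^\pm.
\]
Thus $(x_s^+,x_s^-)$ is a critical pair, and every angle in $[\theta_0-2\epsilon,\theta_0+2\epsilon]$ is critical.
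\end{proof}

\end{document}
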